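# A tensor-network approximation scheme with subexponential dependence on accuracy for quasi-two-dimensional spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tensor-network heuristics for random Ising problems on Pegasus and Zephyr graphs have been observed to stop 0.1% to 1% short of the best known energies. Block decomposition guarantees any residual energy $\varepsilon$ per spin, but in time $N\,2^{O(1/\varepsilon)}$, and this exponent is optimal in the worst case under a standard complexity hypothesis. We give a branch-and-bound algorithm, built on exact contractions of strips, that needs only time $N\,2^{o(1/\varepsilon)}$. The bound holds for every translation-invariant Ising or Potts ensemble on a quasi-two-dimensional lattice whose couplings have bounded conditional densities. This includes uniform couplings on Pegasus and Zephyr, with or without fields. The algorithm is not told the distribution. The proof assumes no independence, symmetry, decay of correlations or uniqueness of the ground state. We also show that no instance, once perturbed by a fixed amount of noise, has the worst-case cost at all accuracies. The results are asymptotic, and we report no numerical experiments.

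## I. Introduction

Minimizing an Ising Hamiltonian is NP-hard already on a square lattice with fields [1]. The quasi-two-dimensional (quasi-2D) graphs of quantum annealers have therefore become a testing ground for approximate solvers.

One family of solvers uses tensor networks (TN). Rams *et al.* [2] guided a branch-and-bound search by approximate Gibbs marginals. Dziubyna *et al.* [3] extended that method to the Pegasus and Zephyr graphs. On their largest i.i.d. instances it remained 0.1% to 1% behind quantum annealing and simulated bifurcation, which they attributed to failures of approximate contraction. Exact contraction in the min-plus semiring [4], recently combined with branching [5], avoids these failures, but its cost grows exponentially with the linear size. Subsystem heuristics [6] run in linear time without a proven accuracy.

Rigorous guarantees come from cutting the lattice into strips, following Baker [7]. Bansal, Bravyi and Terhal [8] obtained relative error $\varepsilon$ in time $N\,2^{O(1/\varepsilon)}$ on planar graphs, and Saket [9] treated the Chimera graph. The same argument covers Pegasus and Zephyr. Such exponents are known to be essentially optimal for many worst-case problems [10, 11], and the Appendix shows this for Pegasus.

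Random instances are expected to be easier. Zintchenko, Hastings and Troyer [12] argued for polynomial time in two dimensions, using scaling theory and numerics. Their argument needs a decay of boundary influence that has not been proved for these graphs. To our knowledge, $2^{O(1/\varepsilon)}$ is the best published guarantee for the ensembles of Ref. [3].

This article lowers the exponent to $o(1/\varepsilon)$. Strips of thickness $t$ normally give an error of order $1/t$. We use them to solve regions much thicker than $t$, still at cost $2^{O(t)}$. Two facts make this possible. A ground state can be followed from one strip to the next with short candidate lists. A suitable starting condition can be found by sampling a shallow wedge.

Section II defines the ensembles and Sec. III the algorithm. Section IV bounds the size of the search, and Sec. V proves the main results. Sections VI and VII discuss limitations and open questions.

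## II. Ising problem

As in Ref. [3], we group spins into unit cells. This gives a Potts Hamiltonian on the square lattice with diagonals,
$$
H(x)=\sum_v E_v(x_v)+\sum_{\langle u,v\rangle}E_{uv}(x_u,x_v),\qquad x_v\in\{1,\dots,d\}, \tag{1}
$$
with $d=2^{24}$ for Pegasus and $d=2^{16}$ for Zephyr. We call the tables $E_v,E_{uv}$ *terms* and write $\omega$ for their collection on $\mathbb Z^2$.

For a set of cells $P$, let $H_P$ be the sum of the terms inside $P$. Let $\partial P$ be the cells of $P$ with a neighbor outside. An instance is $H_\Lambda$, where $\Lambda$ is a square of $N$ cells, and $E_0=\min H_\Lambda$.

Let $w_v$ be the sum of the ranges (maximum minus minimum) of the terms containing $v$, and let $W(A)=\sum_{v\in A}w_v$. Changing $x$ on $A$ changes the energy by at most $W(A)$.

We call an ensemble **smooth and stationary** if it has three properties.

- **(A1)** The law of $\omega$ is translation invariant, and $\bar w=\mathbb E\,w_v<\infty$.
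- **(A2)** Each term is a base table plus a sum $\sum_e g_e\phi_e$ over a bounded number of fixed $\pm1$-valued functions $\phi_e$ of its variables, called *features*. Given the base tables and all other coefficients, each $g_e$ has a density at most $\rho$.
- **(A3)** There is $r_0$ such that, for neighbors $u,v$, the value $x_u$ is determined by $x_v$ and the features of the terms within distance $r_0$ of $v$.

For an Ising model, take the features $s_is_j$ with coefficients $J_{ij}$. Then (A3) holds on any connected periodic graph, because bond products along a path determine relative signs. For a Potts model, noise in the one-cell tables suffices.

Logarithms are natural, and real arithmetic has unit cost.

## III. Tensor network approach

The input consists of the instance and an integer budget $t\ge100$. Small adjustments of constants in $O(\cdot)$ are made without comment.

### A. Geometry

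Choose a multiple $n$ of 4 with $4\le n\le\log t$, and set
$$
m=n^2,\qquad L=mnt,\qquad s=\lfloor\sqrt t\rfloor .
$$
Choose a tilt $j\in\{1,\dots,m-1\}$. For a cell $v=(a,b)$, define
$$
f(v)=b-ja/m,\qquad F(v)=f(v)-|a|/m .
$$
Both functions change by at most 2 between neighbors. We use the sets
$$
\begin{aligned}
V&=\{-L\le a<L,\ 0\le F<2\} &&\text{(wedge)},\\
R_i&=\{F\ge2,\ (i-1)t-s\le f<it\} &&\text{(strips)},\\
B_i&=\{F\ge2,\ it-s-2\le f<it-s\} &&\text{(bands)},\\
P&=\{-L/4\le a<L/4,\ nt/2\le f<nt\} &&\text{(tile)},
\end{aligned}
$$
where $1\le i\le n$ and $B_0=\emptyset$. The wedge has two arms, of slopes $(j\pm1)/m$. The strips are stacked inside it, and $B_i\subset R_i$.

Translates of $P$ by integer combinations of $(L/2,\,jnt/2)$ and $(0,\,nt/2)$ partition $\mathbb Z^2$. With $\Sigma=P\cap\bigcup_iB_i$, we have
$$
|P|=Lnt/4,\qquad |\partial P|\le3L,\qquad |\Sigma|\le nL. \tag{2}
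$$
Removing $\Sigma$ splits $P$ into pieces with at most $t$ cells per column.

### B. Branch and bound

Let $H_i$ be the sum of the terms that meet $R_i$ and lie in $\{f<it\}$. It depends only on $R_i\cup V\cup B_{i-1}$. Given values on $V\cup B_{i-1}$, the **score** of a configuration of $B_i$ is the minimum of $H_i$ over the rest of $R_i$.

A strip has at most $2t$ cells per column. A column-by-column min-plus contraction therefore computes constrained minima exactly in time $d^{O(t)}$. Lawler's procedure [13] lists the $M$ best configurations of $B_i$ with $M\,\mathrm{poly}(t,d)$ such contractions. We take $M=\lceil e^{t/n}\rceil$.

Starting from a configuration of $V$, we branch into the $M$ best configurations of $B_1$. From each of these we branch into the $M$ best of $B_2$, and so on. The tree has at most $2^ne^t$ leaves. For each leaf we minimize $H_P$ exactly, holding $\Sigma$ at the leaf's values.

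### C. Sampling the wedge

A **rule** specifies the following for each arm:

- a block length $k$, divisible by $m$;
- an integer $r$;
- a finite table of positive rational probabilities for the configuration of $k$ consecutive columns of the arm.

The probabilities may depend on the entries of $\omega$ within distance $r$ of the block, clipped to $[-r,r]$ and truncated to $r$ binary places. We sample the blocks independently, and any leftover columns uniformly. This defines a distribution $q_\omega$ on configurations of $V$.

For each tile we draw $\lceil e^{3t}\rceil$ wedges, grow their trees, and keep the configuration with the lowest $H_P$. If a tile needs data outside $\Lambda$, we instead fix $\Sigma$ arbitrarily and minimize on $P\cap\Lambda$.

Finally, we repeat this for every $n$ and $j$, every offset of the tiling, the uniform rule, and every rule described by at most $\log t$ bits. There are $\mathrm{poly}(t)$ choices. The output $\hat x$ is the configuration of lowest total energy. The running time is $N\,d^{O(t)}$, with an absolute constant in the exponent.

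## IV. Reduction of the search space

The analysis uses a reference ground state $x^*$ on $\mathbb Z^2$. It is jointly translation invariant with $\omega$, and no change on a finite set lowers its energy. To construct it, minimize in growing boxes, translate the origin to a uniformly random cell, and take a subsequential weak limit. The ground-state inequalities are closed conditions, so they pass to the limit. This is the standard construction behind metastates [14].

In this section $n$ and $j$ are fixed and $t\to\infty$, so $L=O(t)$.

### A. The ground state has nearly the best score

**Lemma 1.** Give $V\cup B_{i-1}$ the values of $x^*$. Then the score of $x^*_{B_i}$ exceeds the best score by an amount whose expectation is $o(t)$.

*Proof.* Let $c$ be an integer, and discard all terms not contained in $\{f<c\}$. For a finite set $A\subset\{f<c\}$, let $G_c(A)\ge0$ be the largest decrease of the remaining energy obtainable by changing $x^*$ on $A$.

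The function $G_c$ increases with $A$, and it is superadditive over mutually nonadjacent sets. Since $x^*$ is a ground state, any gain must be offset by the discarded terms. Hence
$$
G_c(A)\le W\big(A\cap\{f\ge c-2\}\big).
$$
For $k$ divisible by $m$, put
$$
K_k=\{0<a<k,\ -k\le f<0\},\qquad \gamma_k=\mathbb E\,G_0(K_k)/k .
$$
The last bound gives $\gamma:=\sup_k\gamma_k\le2\bar w$.

Now take $c=it$, $A=\{F\ge2,\ f<c\}$ and $A'=A\cap\{f\ge c-s\}$. The set $A$ lies in a translate of $K_{2mc}$ whose top is at level $c$, so
$$
\mathbb E\,G_c(A)\le2mc\,\gamma .
$$
For fixed $k$ and large $t$, the set $A'$ contains $2mc/k-O(1)$ mutually nonadjacent translates of $K_k$ along that level, so
$$
\mathbb E\,G_c(A')\ge2mc\,\gamma_k-O(1).
$$
Since $\gamma_k$ can be chosen arbitrarily close to $\gamma$, we obtain
$$
\mathbb E\,[G_c(A)-G_c(A')]=o(t). \tag{3}
$$
Finally, $A'\subset R_i\setminus B_i$ and $R_i\subset A$. Relative to $x^*$, we can thus lower $H_i$ by $G_c(A')$ without touching $B_i$, while no change on $R_i$ lowers it by more than $G_c(A)$. The score gap is at most $G_c(A)-G_c(A')$. ∎

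### B. Few configurations have nearly the best score

The next lemma is a counting version of the isolation argument of smoothed analysis [15]. It must hold for all boundary values at once, because those of $x^*$ depend on the couplings.

**Lemma 2.** For every $\eta>0$ there is $\delta>0$ such that the following holds with probability $1-o(1)$. For every $i$ and every assignment to $V\cup B_{i-1}$, at most $e^{\eta t}$ configurations of $B_i$ have score within $\delta t$ of the best.

*Proof.* Remove $O(1)$ cells from the two ends of $B_i$. For large $t$, what remains is connected and its $r_0$-neighborhood lies in $R_i$. That neighborhood carries at most $Ct$ features, all of which occur in $H_i$. By (A3), these features and the values of $O(1)$ cells determine the configuration of $B_i$.

Choose $\lambda>0$ so small that, with $\ell=\lceil\lambda t\rceil$,
$$
\sum_{p<\ell}\binom{\lceil Ct\rceil}{p}\le e^{\eta t/2}\quad\text{for large }t.
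$$
Suppose the conclusion fails for some $i$ and some assignment. Then the configurations of $R_i$ within $\delta t$ of $\min H_i$ realize more than $e^{\eta t/2}$ feature patterns. By the Sauer–Shelah lemma [16], they realize all $2^\ell$ sign patterns on some set $T$ of $\ell$ features.

Fix $i$, the assignment and $T$. Condition on everything except the coefficients $g=(g_e)_{e\in T}$. The minimum of $H_i$ subject to the pattern $\sigma\in\{\pm1\}^T$ has the form $u(\sigma)+g\cdot\sigma$, where $u$ does not depend on $g$. The event in question requires these $2^\ell$ numbers to lie in an interval of length $\delta t$.

If $g$ and $g'$ both have this property, the range of $(g-g')\cdot\sigma$ is at most $2\delta t$. That range equals $2\|g-g'\|_1$. All such $g$ therefore lie in one $\ell_1$ ball of radius $\delta t$, whose volume is $(2\delta t)^\ell/\ell!$.

By (A2) and the chain rule, $g$ has joint conditional density at most $\rho^\ell$. The probability of the event is thus at most
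$$
\frac{(2\rho\delta t)^\ell}{\ell!}\le\Big(\frac{2e\rho\delta}{\lambda}\Big)^{\ell}.
$$
There are at most $n\,d^{8L}2^{Ct}=e^{O(t)}$ choices of $i$, assignment and $T$. For small enough $\delta$, the union bound tends to zero. ∎

Lemmas 1 and 2 and Markov's inequality give the following consequence.

**(★)** For every $\eta>0$, with probability $1-o(1)$, the tree grown from $x^*_V$ with branching number $\lceil e^{\eta t}\rceil$ has $(x^*_{B_1},\dots,x^*_{B_n})$ as a leaf.

### C. The wedge can be sampled cheaply

Enumerating all wedge configurations would cost $d^{4L}$, far beyond the budget. However, we only need to hit one useful configuration. The cost of doing so is controlled by a relative entropy, as in importance sampling [17].

Let $p_\omega$ be the conditional law of $x^*_V$ given $\omega$, and let $D(\omega)=\mathrm{KL}(p_\omega\|q_\omega)$.

**Lemma 3.** For every $n$ there are a tilt $j$ and a rule, both independent of $t$, such that
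$$
\mathbb E\,D(\omega)\le C_d\,t/n+o(t),\qquad C_d=24\log d+2 .
$$

*Proof.* We use a conditional version of Milnor's directional entropy [18]. For $0\le j\le m$, define
$$
I_j(k)=\{0\le a<k,\ 0\le b-ja/m<2\},\qquad
h_j=\inf_{m\mid k}\frac1k\,\mathrm{Ent}\big(x^*_{I_j(k)}\,\big|\,\omega\big).
$$
Here $\mathrm{Ent}$ is Shannon entropy, so $0\le h_j\le2\log d$.

*Cross-entropy of the sampler.* The arms of $V$ are translates of $I_{j-1}(L)$ and $I_{j+1}(L)$. For each arm, choose $k$ nearly attaining the infimum. By martingale convergence, conditioning on the rounded entries within distance $r$ approaches conditioning on $\omega$ as $r\to\infty$. The resulting finite table can be approximated by positive rationals. Hence some rule has cross-entropy at most $h_{j\pm1}+m^{-2}$ per column, and
$$
\mathbb E\big[-\log q_\omega(x^*_V)\big]\le L\,(h_{j-1}+h_{j+1}+2m^{-2})+O(1). \tag{4}
$$

*Entropy of the wedge.* Applying Fano's inequality to the list in (★) gives
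$$
\mathrm{Ent}(x^*_{B_n}\mid x^*_V,\omega)\le\log2+n\log\lceil e^{\eta t}\rceil+o(1)\,|B_n|\log d .
$$
Since $\eta$ is arbitrary, this entropy is $o(t)$. The band $B_n$ contains a translate of $I_j(k)$ with $k=2m(nt-s-4)=2L-o(t)$. Therefore
$$
\mathrm{Ent}(x^*_V\mid\omega)\ge\mathrm{Ent}(x^*_{B_n}\mid\omega)-o(t)\ge2Lh_j-o(t). \tag{5}
$$
Subtracting (5) from (4) yields
$$
\mathbb E\,D\le L(\kappa_j+2m^{-2})+o(t),\qquad \kappa_j=h_{j-1}-2h_j+h_{j+1}.
$$

*Choice of tilt.* Summation by parts gives
$$
\sum_{j=1}^{m-1}j(m-j)\,\kappa_j=(m-1)(h_0+h_m)-2\sum_{j=1}^{m-1}h_j\le4(m-1)\log d .
$$
The weights $j(m-j)$ add up to $m(m^2-1)/6$. Some $j$ therefore has $\kappa_j\le24\,m^{-2}\log d$. Since $L/m^2=t/n$, the lemma follows. ∎

## V. Results

### A. Problem instances and metric

The following ensembles satisfy (A1)–(A3) on the defect-free Pegasus and Zephyr graphs. The first two are classes I and II of Ref. [3].

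| Ensemble | Description |
|---|---|
| Class I | Couplings uniform in $[-1,1]$, no fields |
| Class II | Class I with fields uniform in $[-0.1,0.1]$ |
| General i.i.d. | Any integrable coupling law with bounded density, and any independent integrable i.i.d. fields |
| Correlated | Any stationary integrable couplings and fields, plus independent uniform noise on each coupling |

We measure the expected residual energy per cell,
$$
\Delta(t)=\sup_{N\ge t^3}\frac{\mathbb E\,[H_\Lambda(\hat x)-E_0]}{N}.
$$
In classes I and II this is equivalent, up to a constant, to the relative error $d_E$ of Ref. [3]. Indeed, satisfy the bonds of a matching and orient the matched pairs and remaining spins at random. This shows $|E_0|\ge\sum_{\rm matching}|J_{ij}|$, which is of order $N$ with high probability.

### B. Ground state search

**Theorem 1.** For every smooth stationary ensemble, the algorithm of Sec. III runs in time $N\,d^{O(t)}$ and satisfies
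$$
\lim_{t\to\infty}t\,\Delta(t)=0 .
$$
Consequently, for $N\ge\varepsilon^{-3}$, expected residual energy $\varepsilon$ per cell is reached in time $N\,2^{o(1/\varepsilon)}$.

The sizes allowed here are polynomial in $1/\varepsilon$, so the gain does not come from tabulating repeated blocks.

*Proof.* Fix $n$, and take the tilt and rule from Lemma 3. For large $t$ the algorithm tries this choice, so it suffices to bound the energy obtained from it. For a tile $P$ with computed configuration $y$, put
$$
X=H_P(y)-\min H_P+W(\partial P).
$$
Every term outside the tiles' own Hamiltonians touches some $\partial P$. The total residual energy is therefore at most the sum of $X$ over tiles.

Overwriting a minimizer of $H_P$ on $\Sigma$ shows that every leaf gives
$$
H_P(y)\le\min H_P+W(\Sigma).
$$
Call a wedge configuration *good* if its tree gives the stronger bound
$$
H_P(y)\le\min H_P+W(\partial P).
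$$
The ground state $x^*$ satisfies this stronger bound, since otherwise replacing it on $P$ by a minimizer would lower its energy. A leaf that agrees with $x^*$ on $\Sigma$ does at least as well. By (★) with $\eta=1/n$, the configuration $x^*_V$ is good with probability $1-o(1)$.

Let $\mathcal G_\omega$ be the set of good configurations. By the preceding sentence, Lemma 3 and Markov's inequality, both
$$
p_\omega(\mathcal G_\omega)\ge\tfrac12\qquad\text{and}\qquad D(\omega)\le t
$$
hold with probability at least $1-C_d/n-o(1)$. The data-processing inequality gives
$$
D(\omega)\ge p_\omega(\mathcal G_\omega)\log\frac1{q_\omega(\mathcal G_\omega)}-\log2 .
$$
On that event, therefore, $q_\omega(\mathcal G_\omega)\ge e^{-2t}/4$. All $\lceil e^{3t}\rceil$ draws then miss $\mathcal G_\omega$ with probability at most $\exp(-e^t/4)$. In total, the probability $\pi$ of drawing no good wedge is at most $C_d/n+o(1)$.

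Using (2) and $\mathbb E[w_v;\text{failure}]\le\sqrt n\,\pi+\mathbb E[w_v;\,w_v>\sqrt n]$, we get
$$
\mathbb E X\le6L\bar w+nL\big(\sqrt n\,\pi+\mathbb E[w_v;\,w_v>\sqrt n]\big).
$$
Dividing by $|P|=Lnt/4$ gives
$$
\limsup_{t\to\infty}\frac{t\,\mathbb EX}{|P|}\le\frac{24\bar w}{n}+\frac{4C_d}{\sqrt n}+4\,\mathbb E[w_v;\,w_v>\sqrt n]. \tag{6}
$$
The right side tends to zero as $n\to\infty$.

It remains to treat tiles that need data outside $\Lambda$. They cover $O(L\sqrt N)$ cells, and each contributes at most $(n+3)L\bar w=O(|P|/t)$ in expectation. Together they add $O(N^{-1/2})$ per cell, which is $o(1/t)$ for $N\ge t^3$. This proves $t\Delta(t)\to0$.

For any $\eta>0$ and sufficiently small $\varepsilon$, the budget $t=\lceil\eta/\varepsilon\rceil$ now gives $\Delta(t)\le\varepsilon$. ∎

### C. Perturbed worst-case instances

Theorem 1 also constrains individual instances. Fix a connected periodic quasi-2D graph. Start from arbitrary couplings and fields in $[-1,1]$, and add independent noise, uniform in $[-\tau,\tau]$, to each of them.

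**Theorem 2.** For every $\tau,\eta>0$ and every $T$ there is $T'$ with the following property. For every starting instance with $N\ge T'$, some budget $t\in[T,T']$ gives expected residual energy at most $\eta/t$ per cell.

*Proof.* Suppose not. Then there are starting instances of sizes $N_k\ge k$ that violate the bound for all $t\in[T,k]$. Translate each to a uniformly random cell and take a subsequential weak limit. Adding the noise to this limit gives a smooth stationary ensemble.

By (6), there are a fixed $t\ge T$ and parameters tried by the algorithm for which $\mathbb EX/|P|\le\eta/(2t)$ in this ensemble.

The variable $X$ is bounded and depends on finitely many couplings and fields. Because the noise has a density, the average of $X$ over the noise and the random draws is a continuous function of their unperturbed values.

Average over the offsets of the tiling. The expected residual energy per cell of the $k$th instance is then at most the spatial mean of this function, divided by $|P|$, plus $O(N_k^{-1/2})$. Along the subsequence this bound converges to a value at most $\eta/(2t)$, a contradiction. ∎

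## VI. Limitations

The algorithm uses neither a temperature nor a truncated singular value decomposition. The contraction instabilities identified in Ref. [3] therefore do not arise.

Its guarantee is nevertheless only asymptotic. Neither Eq. (3) nor the approximation by a finite rule comes with a rate. The budget needed for a given $\varepsilon$ depends on the ensemble, and the search over rules is impractical. We make no claim about running times at the 5376 spins studied in Ref. [3].

Lemma 2 needs continuous disorder. The discrete classes III and IV of Ref. [3], and graphs with missing couplers, are not covered. We also do not address exact ground states or the diversity of solutions.

## VII. Discussion

For continuous disorder, the exponent $\Theta(1/\varepsilon)$ of block decomposition is a worst-case phenomenon. One algorithm improves on it for every stationary ensemble in this class, including the uniform-coupling benchmarks on Pegasus and Zephyr.

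The proof needs no information about the number of ground states. The energy gained at a free edge is bounded per unit length, so looking further ahead eventually gains almost nothing. Continuous disorder turns that small gain into a short candidate list. If the ground state carries information over long distances, the algorithm samples that information on the wedge instead of enumerating it.

Two questions remain open. One is whether i.i.d. couplings allow a power saving, with time $N\exp(\varepsilon^{-1+c})$. The other is whether (A2) can be dropped.

## Appendix: The worst-case exponent

We recall why no bound like Theorem 1 is expected for all instances. The randomized Gap Exponential Time Hypothesis [19], with the reductions of Ref. [20], implies the following for some $c>0$. Finding a cut within $c\nu$ of the maximum in a bounded-degree graph on $\nu$ vertices takes time $2^{\Omega(\nu)}$.

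Pegasus contains a Chimera graph with $\nu\times\nu$ cells. Represent vertex $i$ by a ferromagnetic chain along row $i$ and column $i$. Represent each edge by a unit antiferromagnetic coupling where the two chains cross. If the chain strength exceeds the maximum degree, aligning a broken chain never raises the energy. Residual energy $c\nu$ thus yields a cut of the required quality.

Fill a lattice with polynomially many copies of this instance. An algorithm with time $N2^{O(t)}$ and residual energy $o(1/t)$ per cell on all instances, run with $t=\lceil\eta\nu\rceil$, would solve some copy to within $o(\nu)$. Its time would be $2^{O(\eta\nu)}$ for every $\eta>0$, contradicting the hypothesis.
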